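\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\pt}[2]{\langle #1,#2\rangle}
\newcommand{\ch}{\operatorname{ch}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{The graph of partitions with bounded parts has a Hamilton path\\ from $1^n$ to every admissible end}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{partition graph} $\cG(n,m)$ has as its vertices the partitions of $n$ into parts of size at most $m$, and its edges are the moves of one unit from one part to another.
We prove that if $n\ge 13$, $3\le m<n$ and $m$ does not divide $n$, then $\cG(n,m)$ has a Hamilton path from $1^n$ to every partition other than $1^n$ and $(2,1^{n-2})$.
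This settles a research problem of Knuth (\emph{The Art of Computer Programming}, Exercise 7.2.1.4--62).
Together with a theorem of Savage (1989), it determines all possible ends of such a Gray code for $n\ge13$ and every $m$.
\end{abstract}

\section{Introduction}

A \emph{partition} of $n$ is a multiset of positive integers, called \emph{parts}, with sum $n$.
We use exponents for multiplicities and commas for unions of multisets, and we write $|\lambda|$ for the sum of the parts of $\lambda$.
A \emph{move} decreases one part by one and increases another part by one, where parts of size zero may be created or used.
The \emph{partition graph} $\cG(n,m)$ has a vertex for every partition of $n$ with all parts at most $m$, and two distinct partitions are adjacent if they differ by a move.
A Hamilton path in $\cG(n,m)$ is a Gray code for these partitions.
The only neighbor of $1^n$ is $(2,1^{n-2})$, so every such Gray code has $1^n$ as one of its ends.

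We determine where the other end can be.

\begin{theorem}\label{thm:main}
Let $n\ge 13$ and $3\le m<n$, and assume that $m$ does not divide $n$.
For every vertex $\alpha\notin\{1^n,(2,1^{n-2})\}$, the graph $\cG(n,m)$ contains a Hamilton path from $1^n$ to $\alpha$.
\end{theorem}

Knuth~\cite[Section 7.2.1.4, Exercise 62]{Kn11} asked for a proof or disproof of this statement for all sufficiently large $n$.
The two excluded vertices clearly cannot be ends.
Some lower bound on $n$ is also necessary.
In $\cG(10,3)$, a Hamilton path from $1^{10}$ to $\alpha=(3,2,2,2,1)$ must enter $\alpha$ from $2^5$, which has degree two.
It is then forced to use all three edges of the triangle $(3,3,2,2)$, $(3,3,3,1)$, $(3,3,2,1,1)$, which is impossible.
We do not decide the cases $n=11$ and $n=12$.

Gray codes for partitions go back to a question of Wilf, which was answered by Savage~\cite{Sa89}.
She proved that $\cG(n,m)$ has a Hamilton path from $1^n$ to the lexicographically largest vertex unless $(n,m)=(6,4)$.
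Rasmussen, Savage, and West~\cite{RSW95} gave Gray codes for partitions into distinct parts and into parts congruent to $1$ modulo $d$.
More recently, Lyudogovskiy~\cite{Ly26} described the neighborhoods and cliques of the partition graph.
See the surveys~\cite{Sa97,Mu23} for further results.
Savage's recursion is built around one particular final partition, whereas Theorem~\ref{thm:main} allows all but two.

The remaining values of $m\ge2$ leave no choice.
If $m=2$, then $\cG(n,m)$ is a path.
If $m$ divides $n$, then $m^{n/m}$ has degree one, so it is the only possible end, and Savage's path attains it.
Hence all ends are now known for $n\ge13$.
Taking $\alpha=(3,1^{n-3})$ in Theorem~\ref{thm:main} also gives cyclic Gray codes.

\begin{theorem}\label{thm:cycle}
Under the assumptions of Theorem~\ref{thm:main}, the graph $\cG(n,m)-1^n$ has a Hamilton cycle.
In particular, for $n\ge13$ the partitions of $n$ other than $1^n$ and $(n)$ have a cyclic Gray code.
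\end{theorem}

Our approach comes from the proof by Hlad\'ik and Fink~\cite{HF26} that every realization graph of a degree sequence has a Hamilton path from any prescribed vertex; see Baggett and Yan~\cite{BY26} and Baggett~\cite{Ba26} for Hamilton paths with two prescribed ends in these graphs.
Hlad\'ik and Fink cut the flip graph into parts, and they traverse each part from an \emph{arbitrary} entry vertex to some vertex that permits a flip into the next part.
We use this scheme, although none of their theorems.
The other ingredients are standard.
Splicing paths and cycles along parallel edges appears, for example, in~\cite{CSW89,PR93}, and Lemma~\ref{lem:square} is a folklore analogue of the ladder lemma in~\cite{BHLR26}.

\subsection{Overview of the proof}

We cut $\cG(n,m)$ into \emph{blocks}.
Starting from $\alpha$, we traverse its block, move to an earlier block, and repeat until we reach a root block, where we finish at $1^n$.
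Unlike in~\cite{HF26}, this walk does not meet every block.
We therefore require each traversal to contain certain edges, called \emph{sockets}, at which the missing blocks are inserted afterwards (Lemma~\ref{lem:insert}).

Section~\ref{sec:strips} treats the case $m=3$ and the root block.
Section~\ref{sec:sockets} introduces sockets, and Section~\ref{sec:blocks} constructs the blocks for $m\ge4$.
Most blocks are single edges, and the largest part serves as the pivot: taking one unit from it leads to the socket of the block.
The traversals exist from all entry vertices except the partitions $(c+1,c^{j-2},c-1)$, which are adjacent to a rectangle $c^j$ of degree two.
Section~\ref{sec:final} shows that the walk can avoid entering a block at such a vertex, and it treats separately the case that $\alpha$ is one of them.

\section{Hamilton paths in strips}\label{sec:strips}

The \emph{square} of a path $z_h,\dots,z_k$ is the graph in which $z_a$ and $z_b$ are adjacent if $1\le|a-b|\le2$.

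\begin{lemma}\label{lem:square}
The square of a path $z_h,\dots,z_k$ has a Hamilton path between $z_a$ and $z_b$, where $a<b$, unless $h<a$ and $b=a+1<k$.
\end{lemma}
\begin{proof}
Let $b\ge a+2$.
From $z_a$, descend in steps of two and return through the skipped vertices to $z_{a+1}$.
Continue in unit steps to $z_{b-1}$, ascend in steps of two, and return through the skipped vertices to $z_b$.
If $b=a+1$, then we may assume $a=h$ by symmetry, and the last ascent and return alone give the path.
\end{proof}

For partitions of a fixed integer $r$, let
\[
\pt tj=(3^t,2^j,1^{r-3t-2j})\qquad\text{and}\qquad \pt tj'=(4,3^{t-1},2^j,1^{r-3t-2j-1}),
\]
whenever all exponents are non-negative.
The vertices $\pt t0,\pt t1,\dots$ form a path, called \emph{line $t$}, and the vertices $\pt t0',\pt t1',\dots$ also form a path.
Moreover, as far as these vertices exist,
\[
\pt{t+1}j \text{ is adjacent to } \pt t{j+1},\ \pt t{j+2},\qquad
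\pt tj' \text{ is adjacent to } \pt tj,\ \pt t{j+1}.
\]

For $r\ge4$, the \emph{strip} $Y$ is the union of lines $0$ and $1$.
We name its vertices $z_0=\pt00$, $z_{2j-1}=\pt0j$ for $j\ge1$, and $z_{2j+2}=\pt1j$ for $j\ge0$.
Then $z_1,\dots,z_{r-1}$ induce the square of a path, and $z_0$ is adjacent to $z_1$.
Let $g$ be the last vertex of line $1$, that is, the one of $z_{r-2},z_{r-1}$ with an even index, and let $g^-$ be its predecessor on line $1$.
We write $[z_a\to z_b]_h$ for a Hamilton path from $z_a$ to $z_b$ on the vertices $z_h,\dots,z_{r-1}$, as given by Lemma~\ref{lem:square}.
The reverse of a path $U$ is denoted by $U^{-1}$.

\begin{lemma}\label{lem:strip}
Let $r\ge7$, and let $U$ be a path disjoint from $Y$ whose first vertex is adjacent to $z_4$.
There is a Hamilton path of $Y\cup U$ from $z_0$ to $z_i$ with $U$ as a subpath in each of the following situations.
\begin{itemize}
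\item The last vertex of $U$ is adjacent to $g$, $i\ge2$, and $z_i\ne g$.
\item The last vertex of $U$ is adjacent to $g^-$, $r\ge9$, and $z_i=g$.
\end{itemize}
\end{lemma}
\begin{proof}
In the first situation, we use the paths
\begin{align*}
i=2:&\quad z_0,z_1,z_3,[z_5\to g]_5,U^{-1},z_4,z_2,\\
i=3:&\quad z_0,z_1,z_2,z_4,U,[g\to z_5]_5,z_3,\\
i=4:&\quad z_0,z_1,z_2,z_3,[z_5\to g]_5,U^{-1},z_4,\\
i\ge5:&\quad z_0,z_1,z_2,z_3,z_4,U,[g\to z_i]_5.
\end{align*}
Lemma~\ref{lem:square} can fail only in the last line, when $g=z_{r-2}$ and $i=r-3$.
In that case $r\ge8$, and we take $z_0$, a Hamilton path from $z_1$ to $z_4$ on $z_1,\dots,z_{r-4}$, and then $U,z_{r-2},z_{r-1},z_{r-3}$.
In the second situation, we use $z_0,\dots,z_4,U,[g^-\to g]_5$.
\end{proof}

\begin{theorem}\label{thm:three}
Theorem~\ref{thm:main} holds for $m=3$.
\end{theorem}
\begin{proof}
Observe that the lines $t,t+1,\dots$ of $\cG(r,3)$ induce a copy of $\cG(r-3t,3)$.

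\medskip
\textbf{Step 1.}
Let $r\ge4$ be not divisible by $3$.
We show that $\cG(r,3)$ has a Hamilton path from $\pt00$ to each of its vertices $\pt10$, $\pt11$, and $\pt0j$ with $j\ge2$.
For $r\in\{4,5\}$, the graph is $Y$, and Lemma~\ref{lem:square} applies.
For $r\ge7$, the lines $2,3,\dots$ have a Hamilton path $U$ from $\pt20$ to the last vertex of line $2$.
This is trivial for $r\in\{7,8\}$ and follows by induction otherwise.
The ends of $U$ are adjacent to $z_4$ and $g$, so Lemma~\ref{lem:strip} gives the required paths.

\medskip
\textbf{Step 2.}
Let $t\ge2$ and $n-3t\ge4$.
We show that the lines $0,\dots,t-1$ of $\cG(n,3)$ have a Hamilton path from $\pt00$ to a neighbor of $\pt t0$.
For $t=2$, take $z_0,[z_1\to z_4]_1$.
For $t=3$, take $z_0,\dots,z_4,\pt20,[z_6\to g]_5$ and follow line $2$ from its last vertex back to $\pt21$.
For larger $t$, write $t$ as a sum of twos and threes and concatenate such paths.

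\medskip
\textbf{Step 3.}
Let $\alpha=\pt tj$.
If $j\ge2$ and $t\neq1$, we cover the first $t$ lines by Step~2 and the rest by Step~1.
If $j\le1$ and $t\ne2$, then $t\ge1$ and $n-3(t-1)\ge4$, and we do the same with the first $t-1$ lines.

For the remaining vertices, let $U$ be as in Step~1 with $r=n$.
Its second vertex is necessarily $\pt21$.
The path $z_0,[z_1\to g]_1,U^{-1}$ ends at $\pt20$.
The path $z_0,\dots,z_4,\pt20,[z_6\to g]_5$, followed by $U^{-1}$ without $\pt20$, ends at $\pt21$.
Lemma~\ref{lem:strip} covers every $\alpha\ne g$ on line $1$.
Finally, since $n\ge13$, Step~1 also allows $U$ to end at the second last vertex of line $2$.
This vertex is adjacent to $g^-$, so Lemma~\ref{lem:strip} covers $\alpha=g$.
\end{proof}

For $m\ge4$ we need one more line.
Let $r=n\ge13$, $L=\lfloor (n-5)/2\rfloor$, and $q_j=\pt1j'$ for $0\le j\le L$.
These are the vertices $\pt1j'$ that have a part $1$.
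The vertex $q_j$ is adjacent to $z_{2j+2}$ and $z_{2j+4}$, and $g=z_{2L+4}$.
Let $W=Y\cup\{q_0,\dots,q_L\}$.

\begin{lemma}\label{lem:root}
For every $z\in W\setminus\{z_0,z_1\}$, there is a Hamilton path of $W$ from $z_0$ to $z$ that contains all edges $q_{2k}q_{2k+1}$ with $2k+1\le L$.
\end{lemma}
\begin{proof}
For $z\in Y$, apply Lemma~\ref{lem:strip} to $U=q_0,\dots,q_L$.
For $z=q_i$, use
\begin{align*}
i=0:&\quad z_0,[z_1\to g]_1,q_L,\dots,q_0,\\
i\ge2\text{ even}:&\quad z_0,z_1,z_2,q_0,\dots,q_{i-1},[z_{2i}\to g]_3,q_L,\dots,q_i,\\
i=L\text{ odd}:&\quad z_0,[z_1\to z_2]_1,q_0,\dots,q_L,\\
i<L\text{ odd}:&\quad z_0,z_1,z_3,z_5,\dots,z_{2i+3},[z_{2i+5}\to g]_{2i+5},\\
&\qquad q_L,\dots,q_{i+1},z_{2i+4},z_{2i+2},\dots,z_2,q_0,\dots,q_i.\qedhere
\end{align*}
\end{proof}

\section{Blocks and sockets}\label{sec:sockets}

A \emph{block system} of a graph is a partition of its vertex set into \emph{blocks}, one of which is the \emph{root}, together with the following data.
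Every block has a set of distinguished edges, called its \emph{sockets}.
Every block except the root has a \emph{handle}, which is a Hamilton path of the block containing all its sockets, and it is \emph{assigned} to a socket of another block, its \emph{parent}.
We require two properties.
\begin{itemize}
\item \textbf{Order condition:} The blocks are linearly ordered so that every parent precedes its children.
\item \textbf{Socket condition:} For every socket $xy$ and every non-empty set of blocks assigned to it, the handles of these blocks can be ordered and oriented so that $x$, the handles, and $y$ form a path.
\end{itemize}

\begin{lemma}\label{lem:insert}
Let $Q$ be a path whose vertex set is a union of blocks, including the root.
Assume that whenever a block outside $Q$ has its parent on $Q$, the socket to which it is assigned is an edge of $Q$.
Then the graph has a Hamilton path with the same ends as $Q$.
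\end{lemma}
\begin{proof}
Take the first block outside $Q$.
Its parent lies on $Q$, so it is assigned to an edge $xy$ of $Q$.
Replace $xy$ by a path through the handles of all blocks outside $Q$ that are assigned to $xy$.
Handles contain all sockets of their blocks, so the longer path again satisfies the assumption.
Repeat until no block is left.
\end{proof}

For a partition $\nu$ of $n-1$, let $C(\nu)$ be the set of vertices of $\cG(n,m)$ that are obtained by adding one unit to $\nu$.
This set is a clique.

\begin{lemma}\label{lem:cliques}
Let $xy$ be a socket with $x,y\in C(\nu)$ and $y\in C(\mu)$.
If every handle assigned to $xy$ has one end $u\in C(\nu)$ and the other end $v\in C(\nu)\cup C(\mu)$, then $xy$ satisfies the Socket condition.
\end{lemma}
\begin{proof}
Start at $x$ and traverse the handles with both ends in $C(\nu)$.
Traverse the others alternately from $u$ to $v$ and from $v$ to $u$.
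Every connecting edge lies in $C(\nu)$ or in $C(\mu)$, and $y$ belongs to both cliques.
\end{proof}

\section{Choosing the blocks}\label{sec:blocks}

From now on, let $n\ge13$ and $4\le m<n$, where $m$ does not divide $n$.
A partition is \emph{low} if it has no part larger than $4$ and at most one part $4$, and it is \emph{high} otherwise.
The low vertices are exactly the $\pt tj$ and $\pt tj'$ with $r=n$.

Let $\gamma^-$ be obtained from $\gamma$ by decreasing a largest part by one.
Let $\ch(\eta)$ be the set of all $\gamma$ with parts at most $m$ and $\gamma^-=\eta$, and put $\ch(\emptyset)=\emptyset$.
If $\eta$ has largest part $b$, then a member of $\ch(\eta)$ arises by increasing a part $b$ or $b-1$.
Hence $|\ch(\eta)|\le2$.

A \emph{frame} is a partition $F$ with parts in $\{2,\dots,m\}$, an even number of twos, and $r(F):=n-|F|\ge0$.
We use three kinds of edges:
\begin{align*}
R(F)&=\{(F,1^r),\,(F,2,1^{r-2})\}&&\text{for a frame $F$ with $r=r(F)\ge2$,}\\
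B(F)&=\{(F,2,2),\,(F,3,1)\}&&\text{for a frame $F$ with $r(F)=4$,}\\
T(\gamma;c)&=\{(\gamma,c),\,(\gamma,c-1,1)\}&&\text{for a vertex $(\gamma,c)$ with smallest part $c\ge3$.}
\end{align*}

\paragraph{Rectangle blocks.}
For every divisor $c$ of $n$ with $3\le c<m$, put $j=n/c\ge2$ and
\[
\rho=c^j,\quad \rho'=(c^{j-1},c-1,1),\quad \sigma=(c+1,c^{j-2},c-1),\quad \sigma'=(c+1,c^{j-2},c-2,1).
\]
Put $s=(3^{j-1},1^3)$ if $c=3$, and $s=(4^{j-1},2,2)$ if $c=4$.
The block $E_c$ has the handle $\rho',\rho,\sigma,\sigma'$, followed by $s$ if $c\le4$.
The two ends of this handle are adjacent.
The only socket is $\sigma\sigma'$, and we call the vertex $\sigma$ \emph{exceptional}.

\paragraph{Low blocks.}
The root is $W$, with sockets $q_{2k}q_{2k+1}$.
Let $\tau\ge3$ be the integer with $n-3\tau\in\{2,3,4\}$.
For $2\le t\le\tau$ we define a block $Z_t$, writing $a_j=\pt tj$ and $b_j=\pt tj'$ within it.

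For $t<\tau$, the block $Z_t$ is the cycle that runs from $a_0$ through $b_0,b_1,\dots$ to the last $b_j$ and returns from the last $a_j$ through $\dots,a_2,a_1$.
There are two adjustments.
\begin{itemize}
\item If $n-3t=5$, we omit $b_2$, so the cycle is $a_0,b_0,b_1,a_2,a_1$.
\item If $n$ is even, let $J=(n-4)/2$.
The last $b_j$ and the last $a_j$ of $Z_2$ are $(4,3,2^{J-2},1)$ and $(3,3,2^{J-1})$.
We insert $(4,2^J)$ between them.
If moreover $J$ is odd and $m\ge5$, we insert the high vertex $(5,2^{J-1},1)$ just before $(4,2^J)$.
\end{itemize}
The sockets of $Z_t$ are $a_1a_2$ and all edges $b_{2k}b_{2k+1}$, and they are pairwise disjoint.

The block $Z_\tau$ depends on $n-3\tau$.
\begin{itemize}
\item If $n-3\tau=2$, then $Z_\tau$ is the edge $a_0a_1=R(3^\tau)$.
The vertex $b_0$ and the vertex omitted from $Z_{\tau-1}$ form one more block, the edge $B(4,3^{\tau-2})$.
\item If $n-3\tau=3$, then $Z_\tau=E_3$.
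Here $s=a_0$, $\rho'=a_1$, $\sigma'=b_0$ and $\sigma=b_1$.
\item If $n-3\tau=4$, then $Z_\tau$ is the cycle $a_0,b_0,b_1,w,p,a_2,a_1$, where $w=(4,3^\tau)$ and $p=(3^{\tau+1},1)$.
Its only socket is $b_1w=T((4,3^{\tau-1});3)$.
\end{itemize}
A block that is a single edge, here and below, has this edge as its handle and as its socket.

The handle of $Z_2$ is its cycle without the edge $b_1b_2$, and $Z_2$ is assigned to $q_2q_3$.
For $t\ge3$, the handle of $Z_t$ has ends $a_0,a_1$; for a cycle, it is obtained by deleting the edge $a_0a_1$.
This block is assigned to the socket $a_1a_2$ of $Z_{t-1}$.

\paragraph{High blocks.}
These are the blocks $E_c$ with $c\ge4$ and the following ones.
\begin{itemize}
\item $P(\eta;c)$, where $c\ge4$, $p=(\eta,c,1)$ is a vertex, and either the smallest part of $\eta$ is $c$, or $\eta=\emptyset$ and $c=m$.
The block consists of $p$ and the edges $T(\gamma_i;c)$ for $\gamma_i\in\ch(\eta)$, which are its sockets.
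Write $w_i=(\gamma_i,c)$ and $w_i'=(\gamma_i,c-1,1)$.
The handle is $p$, or $p,w_1,w_1'$, or $p,w_1',w_1,w_2,w_2'$, according to $|\ch(\eta)|$.
\item $K(\gamma)$, where $|\gamma|=n-5$, all parts of $\gamma$ lie in $\{4,\dots,m\}$, and $\ch(\gamma)\ne\emptyset$.
This is the clique formed by $(\gamma,2,2,1)$ and all $(H,2,2)$ with $H\in\ch(\gamma)$, and it has no socket.
Its handle starts at $(\gamma,2,2,1)$.
If $P(\gamma;4)$ is defined, its handle ends at some $(H,3,1)$, and we let the handle of $K(\gamma)$ end at $(H,2,2)$.
\item The edge $R(F)$ for a high frame $F$, unless $r(F)=3$ and $F$ has no twos.
\item The edge $B(F)$ for a high frame $F$ that has a part $2$ or $3$.
\item Every edge $T(\gamma;c)$ with $(\gamma,c)$ high that does not lie in a block $E$ or $P$.
\item The single vertex $(F,1^3)$ for a high frame $F$ with $r(F)=3$ and no twos.
\item The single vertex $(F,1)$ for a high frame $F$ with $r(F)=1$ that has twos and no threes, unless this vertex lies in a block $K$ or in $Z_2$.
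\end{itemize}

\begin{lemma}\label{lem:partition}
Every vertex of $\cG(n,m)$ lies in exactly one block.
\end{lemma}
\begin{proof}
The low blocks partition the low vertices by construction, and their only possible high vertex is $(5,2^{J-1},1)$.
Since $n\ge13$, all vertices of high blocks are high.
Let $\lambda$ be a high vertex.
Delete its ones, and also one two if the number of twos is odd.
This gives a frame $F$; let $r=r(F)$.

\medskip
\textbf{Case 1: $r\ge2$.}
Then $\lambda\in R(F)$, and this is its block unless $r=3$ and $F$ has no twos.
In that case, $\lambda$ is the single vertex $(F,1^3)$ or lies in $T(F;3)$.

\medskip
\textbf{Case 2: $r=0$.}
If $\lambda$ has no twos, it lies in exactly one edge $T(\gamma;c)$.
Otherwise $\lambda=(H,2,2)$ for a frame $H$.
If $H$ has a part $2$ or $3$, then $\lambda\in B(H)$.
If all parts of $H$ equal $4$, then $4$ divides $n$, so $m>4$ and $\lambda$ is the vertex $s$ of $E_4$.
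In the remaining case, $\lambda\in K(H^-)$.

\medskip
\textbf{Case 3: $r=1$.}
If $F=(H,3)$ and $H$ has a part $2$ or $3$, then $\lambda\in B(H)$.
If $F$ has twos and no threes, then $\lambda$ is single or lies in a block $K$ or in $Z_2$.
Otherwise $F$ has no twos and at most one three, and we write $F=(\eta,b)$ with $b$ the smallest part.
If $b$ occurs once and $b<m$, then $\lambda\in T(\eta;b+1)$.
If not, then $b\ge4$ and $\lambda$ is the vertex $p$ of $P(\eta;b)$.

\medskip
It remains to check that no edge $T$ is used twice.
For $c\ge4$, the block $E_c$ contains $T(c^{j-1};c)$ and $T((c+1,c^{j-2});c-1)$.
An edge $T(\gamma;c)$ lies in a block $P$ exactly when $c\ge4$ and $\gamma^-$ has smallest part $c$, and neither of these two edges has this property.
\end{proof}

We assign the high blocks, and the low block $B(4,3^{\tau-2})$, by the following rules.
Here $u,v$ are the ends of the handle, and $r=r(F)$.
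\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lllll}
 & block & socket & $u$ & $v$\\\hline
(A1) & $R(F)$, if $r\ge3$ or $F$ has twos & $R(F^-)$ & $(F,1^r)$ & $(F,2,1^{r-2})$\\
(A2) & $R(F)$, otherwise & $T(F^-;3)$ & $(F,2)$ & $(F,1,1)$\\
(A3) & single vertex $(F,1^r)$ & $R(F^-)$ & $(F,1^r)$ & $(F,1^r)$\\
(A4) & $B(F)$, and $E_4$ with $F=4^{j-1}$ & $R(F^-,3)$ & $(F,3,1)$ & $(F,2,2)$\\
(A5) & $T(\gamma;c)$, if all parts of $\gamma^-$ exceed $c$ & $T(\gamma^-;c+1)$ & $(\gamma,c)$ & $(\gamma,c-1,1)$\\
(A6) & $T(\gamma;3)$, otherwise & $B(\gamma^-)$ & $(\gamma,2,1)$ & $(\gamma,3)$\\
(A7) & $P(\eta;c)$ & $R(\eta,c-1)$ & & \\
(A8) & $E_c$ with $c\ge5$ & $R(c^{j-1},c-2)$ & & \\
(A9) & $K(\gamma)$ & $R(\gamma,3)$ & &
\end{tabular}
\end{center}
Rules (A5) and (A6) cover all blocks of the form $T(\gamma;c)$.
Indeed, $\gamma$ has a part larger than $c$, because the rectangles $c^j$ lie in the blocks $E_c$ and $m$ does not divide $n$.
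If $c\ge4$ and $\gamma^-$ has a part $c$, then the edge lies in $P(\gamma^-;c)$.

We order the blocks as follows.
First come $W,Z_2,\dots,Z_\tau$, and $B(4,3^{\tau-2})$ if it is a block.
Next come the high blocks other than the $K(\gamma)$, sorted by their lexicographically smallest vertices, where parts are listed in non-increasing order.
The blocks $K(\gamma)$ come last.

\begin{lemma}\label{lem:system}
These data form a block system of $\cG(n,m)$.
\end{lemma}
\begin{proof}
\textbf{Step 1: The edges named in the table are sockets.}
No rule names an edge $R(F)$ where $r(F)=3$ and $F$ has no twos, so every named high edge $R$ is a block.
The same holds for high edges $B$, since $\gamma^-$ has a three in (A6).
Every high edge $T$ is a socket, except for $T(c^{j-1};c)$.
Only $T((c+1,c^{j-2});c-1)$ could name this edge, but it lies in $E_c$ and is not a block.

A named low edge is $R(3^\tau)$, $B(4,3^{\tau-2})$, $T((4,3^{\tau-1});3)$, or $R(4,3^{t-1},2^{2k})$.
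The first three are sockets whenever they exist.
The last one is the socket $b_{2k}b_{2k+1}$ of $Z_t$ if $t\ge2$.
If $t=1$, it is the socket $q_{2k}q_{2k+1}$, unless $r(4,2^{2k})=2$.
In that case only the vertex $(5,2^{2k},1)$ could name it, and we placed this vertex in $Z_2$.

\medskip
\textbf{Step 2: The Order condition.}
It is clear for low blocks, for blocks with a low parent, and for the $K(\gamma)$.
In (A1)--(A6), the smallest vertex of the block turns into a vertex of the socket by a move from its largest part to a part smaller by at least two.
Such a move decreases a partition lexicographically.
In (A7) and (A8), the smallest vertex is $(\eta,c,1)$ or $\rho'$, and the socket contains the smaller vertex $(\eta,c-1,1,1)$ or $(c^{j-1},c-2,1,1)$, respectively.

\medskip
\textbf{Step 3: The Socket condition.}
The socket $a_1a_2$ of $Z_{t-1}$ receives only $Z_t$, and the ends $a_0,a_1$ of $Z_t$ are adjacent to $a_1,a_2$ of $Z_{t-1}$, respectively.
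For the other sockets, we choose $\nu$ and $\mu$ as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lllll}
socket & $x$ & $y$ & $\nu$ & $\mu$\\\hline
$R(F)$, $r\ge3$ & $(F,1^r)$ & $(F,2,1^{r-2})$ & $(F,1^{r-1})$ & $(F,2,1^{r-3})$\\
$R(F)$, $r=2$, $F=(H,3)$ & $(F,1,1)$ & $(F,2)$ & $(F,1)$ & $(H,2,2)$\\
$R(F)$, $r=2$, no threes & $(F,1,1)$ & $(F,2)$ & $(F,1)$ & $(F,1)$\\
$T(\eta;c)$ & $(\eta,c)$ & $(\eta,c-1,1)$ & $(\eta,c-1)$ & $(\eta,c-2,1)$\\
$B(\eta)$ & $(\eta,2,2)$ & $(\eta,3,1)$ & $(\eta,2,1)$ & $(\eta,3)$
\end{tabular}
\end{center}
In every row, $x,y\in C(\nu)$ and $y\in C(\mu)$.
In (A1)--(A6), restoring the unit taken from $F$ or $\gamma$ turns $\nu$ into $u$ and, except in (A3), turns $\mu$ into $v$.
In (A3), (A7) and (A8), both ends of the handle lie in $C(\nu)$.
The ends $b_1,b_2$ of $Z_2$ arise from the partitions $\nu,\mu$ of $q_2q_3=R(4,2,2)$ by increasing a two.
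Thus Lemma~\ref{lem:cliques} applies to every set of blocks that contains no $K(\gamma)$.

Finally, consider the socket $R(\gamma,3)$ that receives $K(\gamma)$.
The handle of $K(\gamma)$ runs from $(\gamma,2,2,1)$, a neighbor of $x$, to some $(H,2,2)$, a neighbor of $y$.
So it can be inserted alone.
The frame $(\gamma,3)$ has no twos and exactly one three, and hence this socket receives at most one other block, namely $P(\gamma;4)$ or $E_5$.
The handle of that block ends at $(H,3,1)$.
For $P(\gamma;4)$ this holds by our choice, and for $E_5$ it holds since $\ch(5^{j-1})=\{(6,5^{j-2})\}$.
We go from $x$ through $K(\gamma)$ to $(H,2,2)$, move to $(H,3,1)$, and traverse the other handle backwards to a neighbor of $y$.
\end{proof}

\section{Hamilton path in partition graphs}\label{sec:final}

A \emph{traversal} of a block is a Hamilton path of the block that contains all its sockets.
The next lemma provides traversals from arbitrary entry vertices, in the spirit of~\cite{HF26}.

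\begin{lemma}\label{lem:exit}
Let $X\ne W$ be a block, and let $z\in X$ be non-exceptional.
Then $X$ has a traversal from $z$ to a vertex that is adjacent to a non-exceptional vertex $z'$ of an earlier block.
Moreover, $z'$ can be chosen in the parent of $X$, unless $X=B(F)$ is a child of $E_3$, in which case $z'\in R(F)$.
\end{lemma}
\begin{proof}
\textbf{Case 1: $X$ is a single vertex, an edge, or a clique $K(\gamma)$.}
Every vertex of $X$ has a neighbor in the socket to which $X$ is assigned, so any Hamilton path from $z$ works unless this socket is $\sigma\sigma'$.
If it is the socket of $E_c$ with $c\ge4$, then $y=\sigma'$, which is adjacent to both vertices of $X$.
If it is the socket $R(4,3^{j-2})$ of $E_3$, then $j\ge5$, and only rule (A4) applies to this socket.
So $X=B(F)$ with $F\in\ch(4,3^{j-3})$.
Both its vertices are adjacent to $(F,2,1,1)$, which lies in the earlier block $R(F)$.

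\medskip
\textbf{Case 2: $X=P(\eta;c)$ with $\ch(\eta)\neq\emptyset$.}
The vertices $p$ and $w_i'$ have neighbors in the parent, and $p$ is adjacent to all other vertices of $X$.
If $|\ch(\eta)|=1$, we use the handle, its reverse, or $w_1,w_1',p$.
If $|\ch(\eta)|=2$, we use the handle or, up to exchanging the indices, one of
\[
w_1',w_1,w_2,w_2',p\qquad\text{and}\qquad w_1,w_1',p,w_2,w_2'.
\]

\medskip
\textbf{Case 3: $X=E_c$.}
Both ends of the handle have neighbors in the parent, which settles the case that $z$ is one of them.
For $z=\rho$, follow the handle from $\rho$ to its last vertex and finish at $\rho'$.
For $z=\sigma'$ and $c\le4$, use $\sigma',\sigma,\rho,\rho',s$.

\medskip
\textbf{Case 4: $X=Z_t$ is one of the remaining cycles.}
Splitting a three into a two and a one maps every $a_j$ and $b_j$ to a neighbor in the parent.
The vertices inserted into $Z_2$ are adjacent to $q_L$.
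For $t<\tau$, the sockets are disjoint, so one of the two cycle edges at $z$ is not a socket, and we delete it.
For the cycle $Z_\tau$ and $z\ne w$, we can delete a cycle edge other than $b_1w$ that joins $z$ to some $a_j$ or $b_j$.
For $z=w$, use $w,b_1,b_0,a_0,a_1,p,a_2$.

\medskip
In Cases 2--4, the parent is not a rectangle block, so $z'$ is not exceptional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:three}, we may assume $m\ge4$.
By Lemma~\ref{lem:system}, it suffices to find a path $Q$ from $\alpha$ to $1^n$ that satisfies the assumption of Lemma~\ref{lem:insert}.

\medskip
\textbf{Case 1: $\alpha$ is not exceptional.}
Start at $\alpha$ and apply Lemma~\ref{lem:exit} repeatedly.
Every application leads to an earlier block, so the visited blocks are distinct and we eventually reach a vertex of $W$.
This vertex is neither $z_0$ nor $z_1$, since these two differ from $\alpha$ and have no neighbors outside $W$.
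Lemma~\ref{lem:root} completes the walk to $1^n$.
The resulting path $Q$ contains all sockets of all visited blocks.

\medskip
\textbf{Case 2: $\alpha$ is the vertex $\sigma$ of $E_c$.}
We start with $\sigma,\rho,\rho',s,\sigma'$ if $c\le4$, and with $\sigma,\rho,\rho',\sigma'$ if $c\ge5$.
This path misses the socket $\sigma\sigma'$, so we visit all children of $E_c$ at once.
There are at most two of them, each is an edge, and we denote them by $u_iv_i$ as in the assignment table.
If there are none, then $c\ge5$, because $(4,4,3^{j-4})$ and $(5,5,4^{j-3})$ give children for $c=3$ and $c=4$.
Then we move from $\sigma'$ to the parent of $E_c$ and continue as in Case~1.

Let $c=3$.
The children are the blocks $B(F)$ with $F\in\ch(4,3^{j-3})$.
We continue from $\sigma'$ by $u_1,v_1$ or by $u_1,v_1,v_2,u_2$.
From the last visited block $B(F)$ we move to $(F,2,1,1)\in R(F)$.
The parent of $R(F)$ is $Z_{\tau-1}$, so continuing as in Case~1 avoids $E_3$ and its children.

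Let $c\ge4$ and $\eta=(c+1,c^{j-2})$.
The children have vertices $u_i=(\gamma_i,c-2)$ and $v_i=(\gamma_i,c-3,1)$ with $\gamma_i\in\ch(\eta)$, and all of them are adjacent to $\sigma'$.
We continue by $u_1,v_1$ or by $v_1,u_1,u_2,v_2$, and then we move to $(\eta,c-3,1,1)$.
This vertex lies in a block $R(F)$ or is a single vertex.
It is lexicographically smaller than all $u_i$ and $v_i$, so its block precedes all children of $E_c$.
Continuing as in Case~1 therefore avoids these children.
It also avoids $E_c$, which by Lemma~\ref{lem:exit} can be entered only from a child.

In each case, $Q$ contains all sockets of the visited blocks except $\sigma\sigma'$, and all blocks assigned to $\sigma\sigma'$ lie on $Q$.
Hence Lemma~\ref{lem:insert} applies.
\end{proof}

\end{document}
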